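\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\rl}{\Lambda^{R}}
\newcommand{\wl}{\Lambda^{W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\s}{\mathrm{s}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}[1]{\medskip\noindent\textbf{#1}\quad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Quantum invariants of lens spaces\\and the separation problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Reshetikhin--Turaev invariants associated with the Lie algebras $\frsl_N$ classify the oriented lens spaces. For lens spaces of order $p$ one invariant suffices, namely that of $\frsl_p$ at any large level divisible by $p$. No finite set of simple Lie algebras separates all lens spaces, and the projective invariants of all simple Lie algebras are constant on arbitrarily large sets of lens spaces. These results settle the separation problem of Hansen and Takata for lens spaces.

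\medskip\noindent\textbf{AMS Classification}\quad 57K16; 57K31, 17B37, 11F20

\noindent\textbf{Keywords}\quad Quantum invariants, lens spaces, Gauss sums, Dedekind sums, correction terms
\end{abstract}

\section{Introduction}\label{sec-intro}

Following a proposal of Witten \cite{Witten}, Reshetikhin and Turaev \cite{RT} constructed invariants of closed oriented $3$--manifolds from quantum groups at roots of unity. There is such an invariant $\tau_r^{\frg}$ for every complex simple Lie algebra $\frg$ and every level $r\geq h^{\vee}$, where $h^{\vee}$ is the dual Coxeter number. At suitable levels there is also a projective version $\tau_r^{P\frg}$, in which only highest weights from the root lattice are used \cite{Le}.

It is natural to ask how much of a manifold these numbers remember. Distinct manifolds with the same $\frsl_2$--invariants were constructed by Kania-Bartoszy\'nska \cite{KB} and Lickorish \cite{Lickorish1}, see also \cite{Lickorish2} for $\frsl_N$. Funar \cite{Funar} found distinct torus bundles on which the invariants of all modular categories agree. In Ohtsuki's problem list, Hansen and Takata ask whether either of the families $\{\tau_r^{\frg}\}$ and $\{\tau_r^{P\frg}\}$ separates rational homology spheres, and how well these families separate $3$--manifolds in general \cite[Problem 7.3]{Ohtsuki}.

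The first test case is that of the lens spaces, and as far as we know it has remained open. The $\frsl_2$--invariants agree on $L(65,8)$ and $L(65,18)$, see \cite{Jeffrey}. The LMO invariant of $L(p,q)$ depends only on $p$ and the Dedekind sum $\s(q,p)$ \cite{BarNatanLawrence}, so it agrees on this pair too. The pair was separated by the non-semisimple invariants of Costantino, Geer and Patureau-Mirand \cite{CGP}. Those invariants depend on an additional cohomology class, and they contain the Reidemeister torsion and hence classify lens spaces \cite{BCGP}.

In this paper we show that the original invariants already classify lens spaces, cf.\ Theorem~\ref{thm-main}. If $r$ is a large multiple of $p$, then the single number $\tau_r^{\frsl_p}(L(p,q))$ determines $L(p,q)$ among the oriented lens spaces of order $p$. Such a large rank can be necessary. The spaces $L(65,8)$ and $L(65,18)$ have the same invariant $\tau_r^{\frg}$ unless $\frg=\frsl_N$ and $65$ divides both $N$ and $r$, and all their projective invariants agree, cf.\ Theorem~\ref{thm-equal}. In particular the projective family does not separate rational homology spheres. Neither does the other family, by a short argument from known facts which we record in Proposition~\ref{prop-splice}. We do not decide the problem for general Seifert manifolds or for hyperbolic manifolds.

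Our starting point is the idea of Hansen and Takata \cite{HT1}, \cite{HT2}, going back to Jeffrey \cite{Jeffrey} for $\frsl_2$, of using the reciprocity formula for Gauss sums to rewrite the invariants as sums whose range does not depend on $r$. They used this to study large $r$ asymptotics. We instead choose both the rank and the level according to the manifold. For $\frg=\frsl_p$ and $p\mid r$, all but $p$ of the $p!$ terms in their sum over the Weyl group vanish. The exponents in the remaining terms turn out to be the Heegaard Floer correction terms of $L(p,q)$, up to a common shift and factor.

As a function on the affine space of Spin$^c$ structures, the correction terms are known to classify lens spaces \cite{Greene}, \cite{DoigWehrli}. The quantum invariant only gives their unordered list. A large part of our work is to prove that this list suffices, cf.\ Theorem~\ref{thm-list}.

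Sect.~\ref{sec-lens} contains notation and the statement of this arithmetic result. In Sect.~\ref{sec-quantum} we derive the formulas for the invariants that we need, and in Sect.~\ref{sec-separation} we apply them to the separation problem. Theorem~\ref{thm-list} is proved in the appendix.

\section{Lens spaces}\label{sec-lens}

For coprime integers $p\geq1$ and $q$, let $L(p,q)$ be the result of $-p/q$ surgery on the unknot. There is an orientation preserving homeomorphism $L(p,q)\cong L(p,q')$ if and only if $q'\equiv q^{\pm1}\pmod p$. We write $e(x)=\exp(2\pi\I x)$. By $q^*$ we mean an inverse of $q$ modulo $p$, taken to be an inverse modulo $2p$ when $q$ is odd. The Dedekind sum satisfies
\begin{equation}\label{eq-ded}
\s(q^*,p)=\s(q,p)=-\s(-q,p),\qquad 12p\,\s(q,p)\equiv q+q^*\pmod p,
\end{equation}
see \cite{RademacherGrosswald}. Let $\beta$ be the function on $\Z/p$ with $\beta(j)=(2j+1-p)/(2p)$ for $0\leq j<p$, and put
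$$
\sigma_q(c)=\sum_{j\in\Z/p}\beta(j)\beta(qj+c),\qquad c\in\Z/p.
$$
The values of $\beta$ have sum zero, and hence so do those of $\sigma_q$. For $a,b$ prime to $2p$ we also put
$$
f_{a,b}(x)=\frac1{4p}\sum_{k=1}^{p-1}\frac{e(kx/p)}{\sin(\pi ak/p)\sin(\pi bk/p)},\qquad x\in\Z/p.
$$
The summand has period $p$ in $k$, since $a$ and $b$ are odd. Therefore $f_{a,b}$ is even, and $f_{ua,ub}(x)=f_{a,b}(u^*x)$ for $u$ prime to $2p$.

\begin{lem}\label{lem-f}
For odd $q$ we have $\sigma_q\bigl(x+\frac{q-1}2\bigr)=f_{1,q}(x)$. In particular $f_{a,b}$ and $\sigma_{a^*b}$ take the same values with the same multiplicities. Moreover,
\begin{equation}\label{eq-quad}
f_{a,b}(x)\equiv f_{a,b}(0)+\frac{(a^*b^*+p)x^2}{2p}\pmod\Z.
\end{equation}
\end{lem}

\begin{proof}
For a $p$th root of unity $\zeta\neq1$ we have $\sum_j\beta(j)\zeta^j=1/(\zeta-1)$. Fourier inversion gives
$$
\sigma_q(c)=\frac1p\sum_{\zeta\neq1}\frac{\zeta^{-c}}{(\zeta-1)(\zeta^{-q}-1)},
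$$
which is the first claim. The difference $\beta(j+1)-\beta(j)$ equals $1/p$, except at $j=-1$, where it equals $1/p-1$. Hence $\sigma_q(c+1)-\sigma_q(c)=-\beta(-q^*(c+1))$. With $c=x+(q-1)/2$ this gives
$$
f_{1,q}(x+1)-f_{1,q}(x)\equiv\frac{(q^*+p)(2x+1)}{2p}\pmod\Z.
$$
This proves (\ref{eq-quad}) for $a=1$, and the general case follows from $f_{a,b}(x)=f_{1,a^*b}(a^*x)$.
\end{proof}

We say that $x,y\in\Z/p$ belong to the same \emph{class} if $x^2\equiv y^2$ modulo $p$ when $p$ is odd, and modulo $2p$ when $p$ is even. By (\ref{eq-quad}) the classes are the level sets of $f_{a,b}$ modulo $\Z$.

\begin{thm}\label{thm-list}
Assume that $\s(q,p)=\s(q',p)$, and that $\sigma_q$ and $\sigma_{q'}$ take the same values with the same multiplicities. Then $q'\equiv q^{\pm1}\pmod p$.
\end{thm}

The proof is independent of the next two sections and is given in the appendix.

\section{Quantum invariants of lens spaces}\label{sec-quantum}

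\rk{The formula of Hansen and Takata}
Let $\frg$ be a complex simple Lie algebra of rank $l$, with positive roots $\Delta_+$, Weyl group $W$ and longest element $w_0$. Let $\rho$ be half the sum of the positive roots. We normalize the inner product so that long roots have length $\sqrt2$. The coroot lattice $\rl$ is then even, its dual is the weight lattice $\wl$, and $12\rho\in\rl$. The invariants are normalized as in \cite{HT1}.

\begin{thm}[{\cite[Theorem 4.2 and Remark 3.6]{HT1}, \cite{HT2}}]\label{thm-HT}
For $r\geq h^{\vee}$,
$$
\tau_r^{\frg}(L(p,q))=\frac{\I^{\,|\Delta_+|}}{(rp)^{l/2}\vol(\rl)}
\sum_{w\in W}\det(w)\,e\left(\frac{6\s(q,p)|\rho|^2}{r}-\frac{\la\rho,w\rho\ra}{pr}\right)G_q(w),
$$
where
$$
G_q(w)=\sum_{\nu\in\rl/p\rl}e\left(\frac{qr|\nu|^2/2+\la\nu,q\rho-w\rho\ra}{p}\right).
$$
\end{thm}

Note that $G_q(w)$ depends on $r$ only modulo $p$.

\rk{The invariants for $\frsl_p$}
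Let $\varepsilon_q$ be the sign of the permutation $j\mapsto qj$ of $\Z/p$.

\begin{thm}\label{thm-slp}
Let $p\geq2$ and let $r$ be a positive multiple of $p$. Then
$$
\tau_r^{\frsl_p}(L(p,q))=\varepsilon_q\,\I^{\,p(p-1)/2}\,\frac{p^{(p-2)/2}}{r^{(p-1)/2}}
\sum_{c\in\Z/p}(-1)^{(p-1)c}\,e\left(\frac{p\,\theta_q(c)}{r}\right),
$$
where $\theta_q(c)=\frac12(p^2-1)\s(q,p)-\sigma_q(c)$.
\end{thm}

\begin{proof}
Here $\rl$ consists of the integer vectors indexed by $\Z/p$ with coordinate sum zero, and $\vol(\rl)=\sqrt p$. We may take $\rho=(p\beta(j))_j$, so that $|\rho|^2=p(p^2-1)/12$. For $w\in W$ we have $w\rho=(p\beta(\pi(j)))_j$, where $\pi$ is a permutation of $\Z/p$ of sign $\det(w)$.

Since $p\mid r$, the quadratic term in $G_q(w)$ drops out. Hence $G_q(w)=p^{p-1}$ if $\pi(j)-qj$ is constant modulo $p$, and $G_q(w)=0$ otherwise. The permutation $\pi(j)=qj+c$ has sign $\varepsilon_q(-1)^{(p-1)c}$, and for it $\la\rho,w\rho\ra=p^2\sigma_q(c)$. Now apply Theorem~\ref{thm-HT}.
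\end{proof}

\begin{rem}\label{rem-d}
The Heegaard Floer correction terms of $L(p,q)$ are the $p$ numbers $d(c)=-\s(q,p)-2\sigma_q(c)$, see \cite{Nemethi}, \cite{JRW}. Thus $2\theta_q(c)=p^2\s(q,p)+d(c)$. Since the mean of the $d(c)$ is $-\s(q,p)$, Theorem~\ref{thm-list} says that the graded group $\widehat{HF}$, without its Spin$^c$ decomposition, classifies oriented lens spaces. We shall not use this interpretation.
\end{rem}

\rk{The projective invariants}
Until the end of this section we follow \cite{Le} and rescale the inner product so that short roots have length $\sqrt2$. Let $d_{\frg}\in\{1,2,3\}$ be the scaling factor and let $Y$ be the root lattice. The allowed levels are the integers $r\geq d_{\frg}h^{\vee}$ that are prime to $d_{\frg}$ and to the determinant of the Cartan matrix. Fix such an $r$ and any primitive $r$th root of unity $\xi$.

Let $R$ be the ring of rational numbers with denominator prime to $r$. Then $Y_R=Y\otimes R$ is an even unimodular $R$--lattice containing $\rho$. We define $\xi^x$ for $x\in R$ by means of $R/rR=\Z/r$.

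For a framed link $L$ with $n$ components, let $Q_L(\mu_1,\ldots,\mu_n)$ be its quantum invariant at $\xi$ with highest weights $\mu_i-\rho\in Y$, multiplied by the quantum dimensions of the colors. Let $F_L$ be the sum of $Q_L$ over the alcove. By the affine Weyl symmetry of $Q_L$, this is $|W|^{-n}$ times the sum over $(Y_R/rY_R)^n$, see \cite{Le}. If $M$ is obtained by surgery on $L$ and the linking matrix is positive definite, then $\tau_r^{P\frg}(M)=F_L/F_+^n$, where $F_+\neq0$ belongs to the unknot with framing $1$.

For $m\geq1$ put
$$
W(q,m)=\{\,w\in W\mid w\rho\equiv q\rho\pmod{m\wl}\,\}.
$$
The following is an analogue of Theorem~\ref{thm-HT}. For $\frsl_N$, compare \cite{Takata}.

\begin{prop}\label{prop-proj}
Let $p>1$ be odd and squarefree, and let $m=\gcd(p,r)$. Then
$$
\tau_r^{P\frg}(L(p,q))=\kappa\sum_{w\in W(q,m)}\det(w)\,\xi^{\,6\s(q,p)|\rho|^2-\la\rho,w\rho\ra/p},
$$
where all the exponents lie in $R$, and $\kappa$ depends only on $\frg$, $\xi$ and the isomorphism class of the linking form of $L(p,q)$.
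\end{prop}

\begin{proof}
Present $L(p,q)$ by a chain $L$ of $n$ unknots with framings $b_i\geq2$ and consecutive linking numbers $-1$. The linking matrix $B$ is positive definite. Its cokernel $\Z/p$ is generated by the last basis vector $\epsilon_n$, and $\epsilon_1=-q\epsilon_n$ in the cokernel. Furthermore
$$
(B^{-1})_{1n}=1/p,\qquad \tr B-3n+(B^{-1})_{11}+(B^{-1})_{nn}=-12\s(q,p),
$$
the latter being the continued fraction formula for Dedekind sums \cite{HirzebruchZagier}.

Put $A(\lambda,\mu)=\sum_w\det(w)\xi^{-\la\lambda,w\mu\ra}$ and $\psi=A(\rho,\rho)\neq0$. The formulas for the unknot and the Hopf link give
$$
Q_L=\psi^{-n-1}\xi^{\sum_i b_i(|\mu_i|^2-|\rho|^2)/2}A(\rho,\mu_1)A(\mu_1,\mu_2)\cdots A(\mu_n,\rho).
$$
Absorbing $n$ of the sums over $W$ into the $\mu_i$, we obtain
$$
F_L=\psi^{-n-1}\xi^{-|\rho|^2\tr B/2}\sum_w\det(w)\sum_{\mu\in(Y_R/rY_R)^n}\xi^{\la\mu,B\mu\ra/2-\la\mu,v_w\ra},
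$$
where $v_w=\rho\otimes\epsilon_1+w\rho\otimes\epsilon_n$. The kernel of $B$ on $(Y_R/rY_R)^n$ has odd order, so the quadratic term is trivial on it. Hence the inner sum vanishes unless $v_w$ lies in the image of $B$ modulo $r$, that is, unless $w\in W(q,m)$. In that case $B^{-1}v_w\in Y_R^n$, because $pR=mR$. Completing the square, we find that the inner sum is $\gamma(B)\xi^{-\la v_w,B^{-1}v_w\ra/2}$, where $\gamma(B)=\sum_\mu\xi^{\la\mu,B\mu\ra/2}$.

The same calculation gives $F_+=\psi^{-1}\xi^{-3|\rho|^2/2}\gamma(1)$. This proves the formula with $\kappa=\psi^{-1}\gamma(B)/\gamma(1)^n$. Finally, for a nonsingular symmetric integer matrix $B$ with $n_\pm$ positive and negative eigenvalues, the number $\gamma(B)\gamma(1)^{-n_+}\gamma(-1)^{-n_-}$ is unchanged by a change of basis and by adding diagonal entries $\pm1$. Matrices of odd determinant with isomorphic linking forms are related by these operations \cite{KneserPuppe}.
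\end{proof}

\section{The separation problem and lens spaces}\label{sec-separation}

The problem can be stated as follows.

\begin{prob}[{Hansen and Takata \cite[Problem 7.3]{Ohtsuki}}]\label{prob}
Let $\frg$ run through the complex simple Lie algebras and $r$ through the allowed levels. Are rational homology spheres separated by the family $\{\tau_r^{\frg}\}$, or by the family $\{\tau_r^{P\frg}\}$? To what extent do these families separate closed oriented $3$--manifolds?
\end{prob}

For lens spaces the two families behave in opposite ways. We begin with the positive result.

\begin{thm}\label{thm-main}
{\rm(a)} Let $p\geq2$. For every sufficiently large multiple $r$ of $p$,
$$
\tau_r^{\frsl_p}(L(p,q))=\tau_r^{\frsl_p}(L(p,q'))\quad\text{if and only if}\quad q'\equiv q^{\pm1}\pmod p.
$$
{\rm(b)} Two oriented lens spaces with the same invariants $\tau_r^{\frsl_N}$ for all $r\geq N\geq2$ are homeomorphic by an orientation preserving map.
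\end{thm}

\begin{proof}
A finite sum $\sum_\theta C_\theta\,e(\theta z)$ is an entire function of $z$. Its values at infinitely many points $z=1/r$ therefore determine it, and hence determine all the $C_\theta$.

(a) There are finitely many pairs $q,q'$ modulo $p$, so it suffices to show that $q'\equiv q^{\pm1}$ if the invariants agree for infinitely many multiples $r$ of $p$. In Theorem~\ref{thm-slp}, terms with the same frequency have the same sign. For odd $p$ this is clear. For even $p$, the equality $\sigma_q(c)=\sigma_q(c')$ implies $c\equiv c'\pmod2$ by Lemma~\ref{lem-f}. It follows that $\theta_q$ and $\theta_{q'}$ take the same values with the same multiplicities. Comparing mean values gives $\s(q,p)=\s(q',p)$, and Theorem~\ref{thm-list} applies.

(b) By (a) we need only show that the orders $p$ and $p'$ agree. Choose $N\geq2$ prime to $pp'$, and let $r\equiv1\pmod{pp'}$. Then $G_q(w)$ is independent of $r$. It is nonzero, because the inner product on $\rl$ has discriminant $N$ and so is nondegenerate modulo $p$. By Theorem~\ref{thm-HT}, $r^{l/2}\tau_r^{\frsl_N}(L(p,q))$ is a sum of the above form at $z=1/r$. Its smallest frequency comes only from $w=1$ and its largest only from $w=w_0$. Their difference $2|\rho|^2/p$ determines $p$.
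\end{proof}

Next we show that the choice of rank and level in (a) cannot be improved in general.

\begin{thm}\label{thm-equal}
Let $p$ be a product of distinct primes congruent to $1$ modulo $4$, and let $q^2\equiv q'^2\equiv-1\pmod p$.

{\rm(a)} We have $\tau_r^{\frg}(L(p,q))=\tau_r^{\frg}(L(p,q'))$, except possibly when $\frg=\frsl_N$ and $\gcd(p,r)$ is a composite number dividing $N$.

{\rm(b)} We have $\tau_r^{P\frg}(L(p,q))=\tau_r^{P\frg}(L(p,q'))$ for every $\frg$ and every allowed $r$.
\end{thm}

Under these assumptions $q^*\equiv-q$, so both Dedekind sums vanish by (\ref{eq-ded}). Modulo each prime factor of $p$ we have $q'\equiv\pm q\equiv q^{\pm1}$. In particular $q'q^*$ is a square modulo $p$, and the linking forms are isomorphic. The theorem will follow from a statement about the formal sums
$$
S_{q,m}(t)=\sum_{w\in W(q,m)}\det(w)\,t^{\la\rho,w\rho\ra}.
$$

\begin{lem}\label{lem-S}
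Let $p,q,q'$ be as in Theorem~\ref{thm-equal} and let $m\mid p$. Then $S_{q,m}=S_{q',m}$, except possibly when $\frg=\frsl_N$ and $m$ is a composite number dividing $N$.
\end{lem}

\begin{proof}
The substitutions $w\mapsto w^{-1}$ and $w\mapsto ww_0$ give
\begin{equation}\label{eq-sym}
S_{q^*,m}(t)=S_{q,m}(t),\qquad S_{-q,m}(t)=\det(w_0)S_{q,m}(t^{-1}).
\end{equation}
This proves the lemma if $m$ is $1$ or a prime. So let $m$ be composite. By symmetry we may assume that $W(q,m)$ contains an element $w$. Then
$$
12(q^2-1)|\rho|^2=\la q\rho-w\rho,12(q\rho+w\rho)\ra\in m\Z,
$$
so $m$ divides $12|\rho|^2=h^{\vee}\dim\frg$. For $G_2,F_4,E_6,E_7,E_8$ this number is $56$, $468$, $936$, $2394$, $7440$. None of these has two distinct prime factors congruent to $1$ modulo $4$. Hence $\frg$ is of type $A$, $B$, $C$ or $D$.

We use the standard coordinates. Congruence modulo $m\wl$ means congruence of the coordinates modulo $m$, up to a common additive constant in type $A$. Let $I$ be the list of coordinates of $\rho$ in type $A$, and of $\rho$ and $-\rho$ in the other types, with one zero added in type $C$ and one removed in type $D$. In all cases
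$$
I=\left\{\tfrac{1-n}2,\tfrac{3-n}2,\ldots,\tfrac{n-1}2\right\}
$$
for some $n$, and $n=N$ for $\frsl_N$. Modulo $m$, this list consists of some complete residue systems and a set $J=-J$ of fewer than $m$ consecutive residues. The existence of $w$ shows that $J$ is invariant under a map $x\mapsto qx+c$.

Suppose that $2\leq|J|\leq m-2$. Then $J+k$ omits exactly one element of $J$ if and only if $k\equiv\pm1$, so $q\equiv\pm1\pmod m$, which is false. Thus $J$ is empty, $\{0\}$, or the complement of $\{0\}$. Consequently $W(u,m)$ is nonempty for every unit $u$ modulo $m$. (In type $D$ the zero coordinate of $\rho$ takes care of the parity of the number of sign changes.) In type $A$ we have excluded $J=\emptyset$, so the additive constant must be zero.

The group $W_0=W(1,m)$ therefore consists of the elements which fix $\rho$ coordinatewise modulo $m$. It is the Weyl group of the root system
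$$
\Delta_0=\{\,\alpha\mid\la\rho,\alpha^{\vee}\ra\in m\Z\,\}.
$$
The members of $I$ in each residue class form an arithmetic progression with difference $m$. Hence $\la\rho,\alpha^{\vee}\ra=m$ for each simple root $\alpha$ of $\Delta_0\cap\Delta_+$. In other words $\rho=m\rho_0+\rho'$, where $\rho_0$ is half the sum of $\Delta_0\cap\Delta_+$ and $\rho'$ is orthogonal to $\Delta_0$.

The elements of $W(u,m)$ preserve $\Delta_0$, and exactly one of them, say $w_u$, preserves $\Delta_0\cap\Delta_+$. The map $u\mapsto w_u$ is a homomorphism, $w_u\rho_0=\rho_0$, and $W(u,m)=w_uW_0$. Thus
$$
S_{u,m}(t)=\det(w_u)\,t^{\la\rho',w_u\rho'\ra}\sum_{v\in W_0}\det(v)\,t^{m^2\la\rho_0,v\rho_0\ra}.
$$
The last sum is nonzero and is invariant up to sign under $t\mapsto t^{-1}$. By (\ref{eq-sym}), $S_{q,m}$ and $S_{q',m}$ are also invariant up to sign. Hence $\la\rho',w_u\rho'\ra=0$ for $u=q,q'$. Finally $\det(w_q)=\det(w_{q'})$, since $q'q^*$ is a square.
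\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-equal}]
Put $m=\gcd(p,r)$. For $\frg=\frsl_N$ an allowed level in (b) is prime to $N$. So (b) follows from Proposition~\ref{prop-proj} and Lemma~\ref{lem-S}.

For (a), the Chinese remainder theorem gives $G_q(w)=\prod_iG_{q,i}(w)$, with one factor
$$
G_{q,i}(w)=\sum_{\nu\in\rl/p_i\rl}e\left(\frac{c_i}{p_i}\bigl(qr|\nu|^2/2+\la\nu,q\rho-w\rho\ra\bigr)\right)
$$
for each prime $p_i\mid p$. Here $c_i$ is an inverse of $p/p_i$ modulo $p_i$. The product of the factors with $p_i\mid r$ is $m^l$ for $w\in W(q,m)$ and zero otherwise.

Let $p_i\nmid r$. Since $12\rho\in\rl$, we can complete the square in $G_{q,i}(w)$. This shows that it depends on $w$ only through $|q\rho-w\rho|^2$, hence only through $\la\rho,w\rho\ra$. The substitution $\nu\mapsto-q^*w\nu$ gives $G_{q,i}(w)=G_{q^*,i}(w^{-1})$, which therefore equals $G_{q^*,i}(w)$. Thus $G_{q,i}=G_{q',i}$. By Theorem~\ref{thm-HT} the two invariants are obtained by applying the same linear functional to $S_{q,m}$ and to $S_{q',m}$, and Lemma~\ref{lem-S} finishes the proof.
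\end{proof}

If $p$ has $k$ prime factors, the $2^k$ square roots of $-1$ give $2^{k-1}$ mutually non-homeomorphic lens spaces. Taking the prime factors large, or taking many of them, we get the following.

\begin{cor}
The invariants $\tau_r^{\frg}$ of finitely many Lie algebras do not separate all lens spaces. There are arbitrarily large sets of mutually non-homeomorphic lens spaces on which every $\tau_r^{P\frg}$ is constant. The smallest rank of a Lie algebra $\frg$ for which some $\tau_r^{\frg}$ separates $L(65,8)$ from $L(65,18)$ is $64$.\qed
\end{cor}

For completeness we answer the first question in Problem~\ref{prob} for the family $\{\tau_r^{\frg}\}$ as well. The argument is not new in substance. It is Kuperberg's observation on non-invertible knots \cite{Kuperberg} applied to a splice, compare also \cite{KB}, \cite{Lickorish2}.

\begin{prop}\label{prop-splice}
There are two non-homeomorphic integral homology spheres on which all the invariants $\tau_r^{\frg}$ and $\tau_r^{P\frg}$ agree.
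\end{prop}

\begin{proof}
The knots $K_1=9_{32}$ and $K_2=9_{33}$ are hyperbolic with trivial symmetry groups \cite{KodamaSakuma}, and their exteriors are not homeomorphic. Their splice is obtained by $0$--framed surgery on a Hopf link with $K_1$ and $K_2$ tied into its components. The colored invariants of this link are those of the Hopf link times the normalized invariants of $K_1$ and $K_2$. Reversing $K_2$ replaces its color by the dual one. This has no effect, since duality is induced by the diagram automorphism $-w_0$, which preserves the ribbon structure of the quantum group. So the splices of $K_1$ with $K_2$ and with its reverse have the same invariants.

A homeomorphism between the two splices could be isotoped to preserve the two knot exteriors. It would act trivially on the first homology of both boundary tori. This is impossible, because the two gluing maps differ by $-1$.
\end{proof}

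\section{Appendix. The proof of Theorem~\ref{thm-list}}\label{sec-appendix}

The difficulty is that the values of $\sigma_q$ and $\sigma_{q'}$ are not labelled. By (\ref{eq-quad}), however, a value determines the class on which it is taken. In the first lemma we use this to compare sums over classes, and in the second we show that these sums suffice. We choose $q$ and $q'$ odd.

\begin{lem}\label{lem-match}
Under the assumptions of Theorem~\ref{thm-list} there are $a,b$ prime to $2p$ such that
\begin{enumerate}
\item[\rm(i)] $ab\equiv q\pmod{2p}$ and $b\equiv q'a\pmod p$;
\item[\rm(ii)] $(q-q')(qq'-1)\equiv0\pmod p$;
\item[\rm(iii)] the function $f_{1,q}-f_{a,b}$ has sum zero over every class.
\end{enumerate}
\end{lem}

\begin{proof}
Condition (ii) follows from (\ref{eq-ded}). It shows that $qq'$ is a square modulo each odd prime dividing $p$.

Suppose that $m=\gcd(p,8)$ is $4$ or $8$, and put
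$$
\gamma_j=\frac mp\sum_{x\in\Z/p}e\left(\frac{jp}{m}f_{1,q}(x)\right).
$$
These numbers are determined by the values of $\sigma_q$. Let $k=q^*+p$, so that $k\equiv q\pmod m$. By (\ref{eq-quad}),
$$
\frac{\gamma_2}{\gamma_1^2}
=\frac{\sum_{x\in\Z/m}e(kx^2/m)}{\bigl(\sum_{x\in\Z/m}e(kx^2/2m)\bigr)^2}
=\begin{cases}\frac12\bigl(1+e(-q/4)\bigr),&m=4,\\[2pt] \frac12\,e(-q/8),&m=8.\end{cases}
$$
Hence $q\equiv q'\pmod m$. In all cases, then, $qq'$ is a square modulo $p$. Choose an odd $a$ with $a^2q'\equiv q\pmod p$ and put $b=a^*q$. This gives (i).

By (i) and (\ref{eq-quad}), $f_{1,q}-f_{a,b}$ is constant modulo $\Z$. The two functions have the same values with multiplicities, so $\sum_xe(f_{1,q}(x))=\sum_xe(f_{a,b}(x))$. These are nondegenerate Gauss sums, of absolute value $\sqrt p$, so the constant is an integer. The classes are the level sets modulo $\Z$. Therefore the two functions have the same values with multiplicities on each class, which gives (iii).
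\end{proof}

\begin{lem}\label{lem-main}
Let $q,q',a,b$ be prime to $2p$ and satisfy {\rm(i)--(iii)}. Then $q'\equiv q^{\pm1}\pmod p$.
\end{lem}

\begin{proof}
We first note some changes which preserve (i)--(iii). We may interchange $a$ and $b$, replacing $q'$ by its inverse, and we may change the signs of $q,q',b$ together.

We may also replace $(a,b)$ by any other pair satisfying (i). Indeed, such a pair is $(ua,u^*b)$ modulo $2p$, with $u$ odd and $u^2\equiv1\pmod p$. If $u^2\equiv1\pmod{2p}$, then $f_{ua,u^*b}(x)=f_{a,b}(ux)$. Otherwise $8\mid p$ and $u^*\equiv u+p\pmod{2p}$, and then $f_{ua,u^*b}(x)=f_{a,b}(ux+p/2)$. In either case the substitution maps each class to itself.

Finally, we may replace $p$ by a divisor $m$. For summing $f_{a,b}$ over the fibers of $\Z/p\to\Z/m$ gives the function $f_{a,b}$ belonging to $m$, and the preimage of a class is a union of classes.

Now assume that $p$ is minimal among counterexamples. Then $q'\equiv q^{\pm1}\pmod{p/\ell}$ for each prime $\ell\mid p$. The same exponent cannot serve for two primes, so $p$ has at most two distinct prime factors.

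We shall use (iii) through its Fourier transform. Write $[z]=z-z^{-1}$ and $\{z\}=z+z^{-1}$, so that $[z][z']=\{zz'\}-\{z/z'\}$. For a primitive $p$th root of unity $\zeta=\xi^2$, put
$$
T_{a,b}(\zeta)=-\sum_xf_{a,b}(x)\zeta^x=\frac1{[\xi^a][\xi^b]}=\frac1{\{\xi^{a+b}\}-\{\xi^{a-b}\}}.
$$
Let $\mathcal E$ be the group of residues modulo $p$ which are $\pm1$ modulo each prime power dividing $p$, and let
$$
H(\zeta)=\sum_{\epsilon\in\mathcal E}\bigl(T_{1,q}(\zeta^\epsilon)-T_{a,b}(\zeta^\epsilon)\bigr).
$$
If $x$ is divisible by no prime $\ell$ with $\ell^2\mid p$, then the class of $x$ is $\mathcal Ex$. By (iii), the function $\sum_\epsilon(f_{1,q}-f_{a,b})(\epsilon x)$ vanishes at such $x$. It follows that
\begin{equation}\label{eq-diff}
\prod_{\ell^2\mid p}(E_\ell-1)\,H=0,
\end{equation}
where $(E_\ell H)(\zeta)=H(\omega_\ell\zeta)$ and $\omega_\ell$ is an arbitrary $\ell$th root of unity. For squarefree $p$ this means $H=0$.

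\medskip\noindent\emph{Case 1: $p$ is a power of an odd prime $\ell$.}
By (ii) we have $\ell^2\mid p$. We may assume $q'\equiv q\pmod{p/\ell}$. Since $q'\not\equiv q\pmod p$, (ii) gives $q^2\equiv1\pmod\ell$, and we may assume $q\equiv1\pmod\ell$. Condition (i) is satisfied by $a=1+v$, $b=q(1-v)$ for a suitable multiple $v$ of $2p/\ell$. Then $a+b\equiv1+q\pmod p$.

Take $\xi$ of order $p$, and put $z=\xi^{1+q}$, $\eta=\xi^{1-q}$ and $\eta'=\xi^{a-b}$. Then
$$
\frac{H(\zeta)}2=\frac{\{\eta\}-\{\eta'\}}{(\{z\}-\{\eta\})(\{z\}-\{\eta'\})}.
$$
When $\xi$ is multiplied by the $\ell$th roots of unity, $\eta$ and $\eta'$ are fixed and $\{z\}$ takes $\ell\geq3$ distinct values. By (\ref{eq-diff}), $H$ stays constant. A quadratic polynomial cannot take a value three times, so $\{\eta\}=\{\eta'\}$. Thus $a-b\equiv\pm(1-q)$, and $(a,b)$ is $(1,q)$ or $(q,1)$ modulo $p$. This is a contradiction.

\medskip\noindent\emph{Case 2: $p$ is a power of $2$.}
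If $p\leq8$, then (i) gives $q\equiv a^2q'\equiv q'$. So $p\geq16$, and we may assume $q'\equiv q+p/2\pmod p$ and $q\equiv1\pmod4$. Take $a=1+p/4$ and $b=a^*q$. Then
$$
a+b\equiv1+q,\qquad a-b\equiv1-q+p/2\pmod p.
$$
Let $\xi$ have order $2p$, and define $z,\eta,\eta'$ as before. Then $\xi^{a+b}=\pm z$ and $\eta'^2=-\eta^2$. Multiplying $\xi$ by $\I$ changes the sign of $z$ and fixes $\eta$ and $\eta'$. So (\ref{eq-diff}) says that
$$
\frac{\{z\}}{\{z^2\}-\{\eta^2\}}=\frac{\pm\{z\}}{\{z^2\}+\{\eta^2\}}.
$$
Since $z$ has order $p\geq16$, both $\{z\}$ and $\{z^2\}$ are nonzero. Hence $\{\eta^2\}=0$, so $q-1$ is an odd multiple of $p/4$. Then $qq'\equiv q^2+p/2\equiv1\pmod p$, a contradiction.

\medskip\noindent\emph{Case 3: $p=P_1P_2$, where $P_i>1$ is a power of a prime $\ell_i$, and $\ell_1\neq\ell_2$.}
We may assume that $\ell_1$ is odd, that $q'\equiv q\pmod{p/\ell_2}$, and that $q'\equiv q^*\pmod{p/\ell_1}$. As $p$ is a counterexample,
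\begin{equation}\label{eq-q2}
q^2\equiv1\pmod{P_i/\ell_i},\qquad q^2\not\equiv1\pmod{P_i},\qquad i=1,2.
\end{equation}
Take $(a,b)\equiv(1,q)$ modulo $P_1$ and $(a,b)\equiv(q,1)$ modulo $2P_2$. Write $\xi=xy$, where $x$ has order $P_1$ and $y^2$ has order $P_2$, and put $(A,B,C,D)=(x,x^q,y,y^q)$. Then
$$
T_{1,q}(\zeta)-T_{a,b}(\zeta)=\frac1{[AC][BD]}-\frac1{[AD][BC]}=\frac{[A/B][C/D]}{\Pi_+},
$$
where $\Pi_+=[AC][AD][BC][BD]$. Let $\Pi_-$ be the same product with $x^{-1}$ in place of $x$. Expanding by the rule $2[AC]=[A]\{C\}+\{A\}[C]$ gives
$$
2(\Pi_+-\Pi_-)=[AB][CD]\bigl([A][B]\{C\}\{D\}+\{A\}\{B\}[C][D]\bigr).
$$
Since $H=2[A/B][C/D](\Pi_+^{-1}-\Pi_-^{-1})$, we obtain $H=-[x^{1-q}][x^{1+q}]\,U(x,y)$, where
$$
U(x,y)=\frac{[C/D][CD]\bigl([A][B]\{C\}\{D\}+\{A\}\{B\}[C][D]\bigr)}{\Pi_+\Pi_-}.
$$
The factors $[x^{1\pm q}]$ are nonzero by (\ref{eq-q2}).

Let $\frl$ be a prime above $\ell_1$ in the field of $2p$th roots of unity. Then $x\equiv1\pmod\frl$, while distinct $2P_2$th roots of unity remain distinct modulo $\frl$. Hence $\Pi_\pm$ are units at $\frl$, and
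$$
U(x,y)\equiv4V(y)\pmod\frl,\qquad V(y)=\frac{[y^{1-q}][y^{1+q}]}{[y]^3[y^q]^3}.
$$
If $P_1=\ell_1$, then $H$ is a nonzero number independent of $y$ times a number congruent to $V(y)$ modulo $\frl$. If $P_1>\ell_1$, the same holds for $(E_{\ell_1}-1)H$. To see this, replace $x$ by $\omega x$, with $\omega$ of order $\ell_1$. One of $x^{1\pm q}$ is fixed, and the other, say $X$, is multiplied by $\omega^2$. We have
$$
\frac{[\omega^2X]U(\omega x,y)-[X]U(x,y)}{[\omega]}
=\{\omega X\}U(\omega x,y)+[X]\,\frac{U(\omega x,y)-U(x,y)}{[\omega]}.
$$
The last fraction is integral at $\frl$ and $[X]\equiv0$, so the right-hand side is congruent to $8V(y)$.

If $P_2=\ell_2$, then (\ref{eq-diff}) gives $V(y)\equiv0\pmod\frl$. But $V(y)$ is a unit at $\frl$ by (\ref{eq-q2}). Therefore $P_2>\ell_2$, and (\ref{eq-diff}) gives
\begin{equation}\label{eq-V}
V(\omega y)\equiv V(y)\pmod\frl\qquad\text{whenever }\omega^{2\ell_2}=1.
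\end{equation}
This holds for every $y$ such that $y^2$ has order $P_2$. With $z=y^{1+q}$ and $\eta=y^{1-q}$ we have
$$
V=\frac{[\eta][z]}{(\{z\}-\{\eta\})^3}.
$$
Replacing $q$ by $-q$ only changes the sign of $V$.

Suppose first that $\ell_2=2$. We may assume $q\equiv1\pmod4$. By (\ref{eq-q2}), $z$ has order $P_2\geq16$ and $\eta$ has order $8$, so $\{\eta\}^2=2$. Taking $\omega=\I$ in (\ref{eq-V}) gives $(\{z\}+\{\eta\})^3\equiv(\{z\}-\{\eta\})^3$, that is,
$$
3\{z^2\}+8\equiv0\pmod\frl.
$$
As $y$ varies, $z$ runs through all roots of unity of order $P_2$. Adding the congruences for $z$ and $\I z$ gives $16\equiv0$, which is false since $\ell_1$ is odd.

Suppose finally that $\ell=\ell_2$ is odd. We may assume $q\equiv1\pmod{P_2/\ell}$. Take $y$ of order $P_2$, so that $\eta$ has order $\ell$ and $z$ has order $P_2$. Multiplying $y$ by an $\ell$th root of unity $\omega$ fixes $\eta$ and multiplies $z$ by $\omega^2$. By (\ref{eq-V}),
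$$
\frac1\ell\sum_{\omega^\ell=1}\omega^{-2}V(\omega y)\equiv0\pmod\frl.
$$
To evaluate the left-hand side, regard $V$ as a rational function of $z$ and $\eta$. Applying $\eta\partial_\eta$ and $z\partial_z$ to the expansion $1/(\{z\}-\{\eta\})=\sum_{n\geq1}[\eta^n]z^n/[\eta]$ gives
$$
-2V=\sum_{n\geq1}n\,\frac{n\{\eta^n\}[\eta]-[\eta^n]\{\eta\}}{[\eta]^2}\,z^n.
$$
The average over $\omega$ selects the terms with $n\equiv1\pmod\ell$. For $\eta$ of order $\ell$ their sum is the rational function
$$
\frac{\{\eta\}}{[\eta]}\sum_{n\equiv1}n(n-1)z^n
=\frac{\{\eta\}}{[\eta]}\cdot\frac{\ell z^{\ell+1}}{(1-z^\ell)^3}\cdot\bigl(\ell+1+(\ell-1)z^\ell\bigr).
$$
At our roots of unity the first two factors on the right are units at $\frl$. Hence $\ell+1+(\ell-1)z^\ell\equiv0\pmod\frl$. Using $y^{-1}$ in place of $y$, we get the same congruence with $z^{-\ell}$. Since $[z^\ell]$ is a unit at $\frl$, it follows that $\ell-1\equiv0$, and then that $\ell+1\equiv0$. Thus $2\equiv0\pmod\frl$, a contradiction.
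\end{proof}

Theorem~\ref{thm-list} follows from Lemmas~\ref{lem-match} and~\ref{lem-main}.

\begin{thebibliography}{99}

\bibitem{BarNatanLawrence} D. Bar-Natan, R. Lawrence, \emph{A rational surgery formula for the LMO invariant}, Israel J. Math. 140 (2004).

\bibitem{BCGP} C. Blanchet, F. Costantino, N. Geer, B. Patureau-Mirand, \emph{Non-semi-simple TQFTs, Reidemeister torsion and Kashaev's invariants}, Adv. Math. 301 (2016).

\bibitem{CGP} F. Costantino, N. Geer, B. Patureau-Mirand, \emph{Quantum invariants of $3$--manifolds via link surgery presentations and non-semi-simple categories}, J. Topol. 7 (2014); arXiv:1202.3553.

\bibitem{DoigWehrli} M. Doig, S. Wehrli, \emph{A combinatorial proof of the homology cobordism classification of lens spaces}, preprint (2015).

\bibitem{Funar} L. Funar, \emph{Torus bundles not distinguished by TQFT invariants}, Geom. Topol. 17 (2013).

\bibitem{Greene} J. E. Greene, \emph{Lattices, graphs, and Conway mutation}, Invent. Math. 192 (2013).

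\bibitem{HT1} S. K. Hansen, T. Takata, \emph{Quantum invariants of Seifert $3$--manifolds and their asymptotic expansions}, Geom. Topol. Monogr. 4 (2002) 69--87.

\bibitem{HT2} S. K. Hansen, T. Takata, \emph{Reshetikhin--Turaev invariants of Seifert $3$--manifolds for classical simple Lie algebras}, J. Knot Theory Ramifications 13 (2004); arXiv:math/0209403.

\bibitem{HirzebruchZagier} F. Hirzebruch, D. Zagier, \emph{The Atiyah--Singer theorem and elementary number theory}, Publish or Perish (1974).

\bibitem{JRW} S. Jabuka, S. Robins, X. Wang, \emph{Heegaard Floer correction terms and Dedekind--Rademacher sums}, Int. Math. Res. Not. (2013).

\bibitem{Jeffrey} L. C. Jeffrey, \emph{Chern--Simons--Witten invariants of lens spaces and torus bundles, and the semiclassical approximation}, Comm. Math. Phys. 147 (1992).

\bibitem{KB} J. Kania-Bartoszy\'nska, \emph{Examples of different $3$--manifolds with the same invariants of Witten and Reshetikhin--Turaev}, Topology 32 (1993).

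\bibitem{KneserPuppe} M. Kneser, D. Puppe, \emph{Quadratische Formen und Verschlingungsinvarianten von Knoten}, Math. Z. 58 (1953).

\bibitem{KodamaSakuma} K. Kodama, M. Sakuma, \emph{Symmetry groups of prime knots up to $10$ crossings}, in: Knots 90, de Gruyter (1992).

\bibitem{Kuperberg} G. Kuperberg, \emph{Detecting knot invertibility}, J. Knot Theory Ramifications 5 (1996).

\bibitem{Le} T. T. Q. Le, \emph{Quantum invariants of $3$--manifolds: integrality, splitting, and perturbative expansion}, Topology Appl. 127 (2003); arXiv:math/0004099.

\bibitem{Lickorish1} W. B. R. Lickorish, \emph{Distinct $3$--manifolds with all $SU(2)_q$ invariants the same}, Proc. Amer. Math. Soc. 117 (1993).

\bibitem{Lickorish2} W. B. R. Lickorish, \emph{Sampling the $SU(N)$ invariants of three-manifolds}, J. Knot Theory Ramifications 6 (1997).

\bibitem{Nemethi} A. N\'emethi, \emph{On the Ozsv\'ath--Szab\'o invariant of negative definite plumbed $3$--manifolds}, Geom. Topol. 9 (2005).

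\bibitem{Ohtsuki} T. Ohtsuki (editor), \emph{Problems on invariants of knots and $3$--manifolds}, Geom. Topol. Monogr. 4 (2002) 377--572.

\bibitem{RademacherGrosswald} H. Rademacher, E. Grosswald, \emph{Dedekind sums}, Carus Math. Monographs 16 (1972).

\bibitem{RT} N. Reshetikhin, V. G. Turaev, \emph{Invariants of $3$--manifolds via link polynomials and quantum groups}, Invent. Math. 103 (1991).

\bibitem{Takata} T. Takata, \emph{On quantum $PSU(n)$--invariants for lens spaces}, J. Knot Theory Ramifications 5 (1996).

\bibitem{Witten} E. Witten, \emph{Quantum field theory and the Jones polynomial}, Comm. Math. Phys. 121 (1989).

\end{thebibliography}

\end{document}
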